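\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{remark}[Def]{Remark}
\newtheorem{Th1}{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\RGC}{\mathsf{RGC}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[On the C\u ald\u araru and Willwacher conjectures]{On the C\u ald\u araru and Willwacher conjectures: a proof by chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of A.~Kalugin, conjectured by T.~Willwacher and A.~C\u ald\u araru. The first identifies the Bridgeland differential on ribbon graphs with the pullback along the map which forgets a marked point. The second says that the twisted ribbon graph complex computes the compactly supported cohomology of $\M_g$. A chord of a disk can be read as a new edge or, through its midpoint, as a new marked point. This turns the two differentials into a single pull-push operator on the real blow-up of the universal curve.
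\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Introduction}
This paper compares two differentials, one on ribbon graphs and one on the cohomology of the moduli stacks $\M_{g,n}$. For $d\in\mathbb Z$, the \textit{Kontsevich-Penner complex} $\RGC_d(\delta)$ is spanned by oriented ribbon graphs, and $\delta$ splits a vertex. Write $\RGC_d(g,n)$ for the subcomplex of graphs of genus $g$ with $n$ boundaries and with all vertices at least trivalent. The cell decomposition of moduli space, due to K.~Strebel, D.~Mumford, W.~Thurston, J.~Harer and R.~C.~Penner \cite{St,Harer,Pen,Kon}, gives a quasi-isomorphism
\begin{equation}\label{fund}
\RGC_d^{\bullet}(g,n)\cong C_c^{\bullet+2dg-n}(\M_{g,n}/\Sigma_n,\epsilon),
\end{equation}
where $\epsilon$ is the sign local system.

Each side carries an operator which raises $n$ by one. On the left it is the \textit{Bridgeland differential} $\Delta_1$, which cuts a boundary in two by a new edge \cite{MW}. On the right it is the \textit{Willwacher differential} $\nabla_1$, the alternating sum of the pullbacks along the forgetful maps \cite{AWZ,K1}.

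\subsection{Main results}
We give a new proof of the following two results of A.~Kalugin \cite[Theorems 1 and 2]{K2}.

\begin{Th1}[T.~Willwacher's conjecture]\label{thW}
Let $d\in\mathbb Z$. With a suitable normalisation of signs in \eqref{fund}, the square
$$
\begin{CD}
C_c^{\bullet+2dg-n}(\M_{g,n}/\Sigma_n,\epsilon) @>{\nabla_1}>> C_c^{\bullet+2dg-n}(\M_{g,n+1}/\Sigma_{n+1},\epsilon)\\
@V{\sim}VV @VV{\sim}V\\
\RGC_d^{\bullet}(g,n) @>{\Delta_1}>> \RGC_d^{\bullet+1}(g,n+1)
\end{CD}
$$
is commutative in the derived category of vector spaces whenever $g\geq0$, $n\geq1$ and $2g+n-2>0$.
\end{Th1}

The \textit{Merkulov-Willwacher complex} is spanned by ribbon graphs of all valencies and has differential $\delta+\Delta_1$. Let $\mathsf B_g\RGC_d(\delta+\Delta_1)$ be its genus $g$ part.

\begin{Th1}[A.~C\u ald\u araru's conjecture]\label{thC}
For all $d\in\mathbb Z$ and $g\geq2$ there is a quasi-isomorphism
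$$
\mathsf B_g\RGC_d^{\bullet}(\delta+\Delta_1)\cong C_c^{\bullet+2dg-1}(\M_g,\Q).
$$
\end{Th1}

\subsection{Techniques}
Let $M_n$ be the moduli space of metric ribbon graphs of genus $g$ with $n$ boundaries. Gluing a disk to each boundary of a graph $\Gamma$ gives a closed surface $S_\Gamma$. We consider the space $N$ of graphs with a chord in one of these disks, and construct a correspondence
$$
M_n\overset{p}{\longleftarrow}N\overset{\varphi}{\longrightarrow}M_{n+1}.
$$
The map $p$ forgets the chord. The map $\varphi$ adds it to the graph as an edge, unless the chord is very short, in which case $\varphi$ opens a small slit in the graph.

We compute $\varphi_!p^*$ twice. A count of edges shows that on cellular cochains only the chords joining two corners contribute, so $\varphi_!p^*=\pm\Delta_1$. On the other hand, a chord other than a diameter is determined by its midpoint. Thus $N$ is the universal curve with its marked points blown up. The blow-up is invisible with sign coefficients, so $\varphi_!p^*=\nabla_1$. This proves Theorem~\ref{thW}, and an explicit contracting homotopy then gives Theorem~\ref{thC}.

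\subsection{Relation to earlier work}
The only earlier proof known to us is that of \cite{K2}. It uses the moduli spaces of nodal bordered surfaces of M.~Liu and K.~Costello \cite{Liu,Cost}, Costello's homotopy equivalence, and the $CAT(0)$ geometry of the Weil-Petersson metric, and it passes through several intermediate differentials. We take from it the idea of describing $\Delta_1$ by pull-push through a space of pairs of points on one boundary. In \cite{K2} the coincident pairs contribute an extra operator, which has to be studied separately. The new step here is to glue the spaces of pairs along the graph by means of the slit, so that no extra operator appears. All our surfaces are smooth, and the geometric input is the cell decomposition and classical Teichm\"uller theory.

Three auxiliary facts are known, and we include their short proofs. Sign coefficients do not see collisions of points (cf.\ \cite{Vas,K1}). Vertices of valency at most two can be discarded (cf.\ \cite[Proposition 3.4]{Will}). The cohomology of $\nabla_1$ was computed in \cite{K1} with Getzler-Kapranov complexes (see also \cite{AWZ}).

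\subsection{Structure of the paper}
Section 1 sets up pushforwards and defines $\nabla_1$. Section 2 recalls ribbon graphs and their moduli. Section 3 constructs $N$ and $\varphi$, and Section 4 proves the two theorems.

\section{Preliminaries}

\subsection{Notation}
Coefficients are rational. Quotients are taken in the sense of orbifolds, and each of our orbifolds is a quotient of a topological manifold by a finite group. The orientation sheaf of an orbifold $A$ is $or_A$. For a finite set $E$, $\det E$ is the top exterior power of $\Q^E$. Each moduli space below comes with a family of finite sets, such as the marked points or the boundaries, and $\epsilon$ always denotes the local system of their determinants. The superscript $\sgn$ denotes the sign isotypic part of a representation of $\Sigma_n$.

A morphism in the derived category of vector spaces is the same as a map on cohomology. We therefore work with cohomology throughout.

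\subsection{Operations on compactly supported cohomology}
Poincar\'e duality identifies $H_c^k(A,\epsilon\otimes or_A)$ with $H_{\dim A-k}(A,\epsilon)$. Given a map $f\colon A\to B$ and an identification $f^*\epsilon=\epsilon$, we write $f_!$ for the map which corresponds to $f_*$ under this duality. It is functorial and \textit{homotopy invariant}, and it satisfies
\begin{equation}\label{adj}
\int_B f_!a\cup\beta=\int_A a\cup f^*\beta,\qquad \beta\in H^\bullet(B,\epsilon).
\end{equation}
It commutes with pullback to a bundle of closed oriented surfaces over $B$. For a local homeomorphism it is summation over the fibres. In particular, for an open embedding it is extension by zero.

\begin{Lemma}\label{local}
Suppose that $\dim A=\dim B$ and that $\epsilon$ is the orientation sheaf on both. Let $B_0\subset B$ be closed and put $A_0=f^{-1}(B_0)$. Suppose that on a neighbourhood $V$ of $A_0$ the map $f$ is a local homeomorphism which induces the given identification $f^*or_B=or_A$. Then, for $a\in H_c^\bullet(A,\Q)$, the class $(f_!a)|_{B_0}$ is the sum of $a|_{A_0}$ over the fibres of $A_0\to B_0$.
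\end{Lemma}

\begin{proof}
Under duality, restriction to $A_0$ becomes the map
$$
H_\bullet(A,or_A)\longrightarrow H_\bullet(A,A\setminus A_0,or_A)=H_\bullet(V,V\setminus A_0,or_V),
$$
and restriction to $B_0$ becomes the map to $H_\bullet(B,B\setminus B_0,or_B)$. The map between the relative groups is induced by the local homeomorphism $f|_V$, so it is summation over the fibres.
\end{proof}

\subsection{Colliding points}

\begin{Lemma}\label{diag}
Let $\Sigma_n$ act on $D$ so that every point of the underlying space is fixed by a transposition. Then $H^\bullet(D)^{\sgn}=H_c^\bullet(D)^{\sgn}=0$.
\end{Lemma}

\begin{proof}
Let $q$ be the map from $D$ to its coarse quotient. The groups in question are the cohomology groups of the sheaf $(q_*\Q)^{\sgn}$, all of whose stalks vanish.
\end{proof}

This disposes of genus zero. For $n\geq3$ the lemma gives
$$
H_c^\bullet(\mathrm{Conf}_n\mathbb P^1)^{\sgn}=H^\bullet((\mathbb P^1)^n)^{\sgn}=\Lambda^n\Q^2=0.
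$$
The equivariant projection $\mathrm{Conf}_n\mathbb P^1\to\M_{0,n}$ has a section, so it is injective on ordinary cohomology. By Poincar\'e duality,
\begin{equation}\label{zero}
H_c^\bullet(\M_{0,n}/\Sigma_n,\epsilon)=0.
\end{equation}

Now let $g\geq1$. Denote by $\C^n$ the moduli stack of smooth curves of genus $g$ with $n\geq 1$ marked points \textit{which may coincide}, and put $X_n=\C^n/\Sigma_n$. The complement of the open embedding $j\colon\M_{g,n}/\Sigma_n\to X_n$ is called the \textit{diagonal}. By Lemma~\ref{diag},
$$
j_!\colon H_c^\bullet(\M_{g,n}/\Sigma_n,\epsilon)\longrightarrow H_c^\bullet(X_n,\epsilon)=H_c^\bullet(\C^n)^{\sgn}
$$
is an isomorphism. The map $\pi_i\colon\C^{n+1}\to\C^n$ which forgets the $i$-th point is proper.

\begin{Def}
The \textit{Willwacher differential} is $\nabla_1=j_!^{-1}\nabla j_!$, where
$$
\nabla=\sum_{i=1}^{n+1}(-1)^{i-1}\pi_i^*\colon H_c^\bullet(\C^n)^{\sgn}\longrightarrow H_c^\bullet(\C^{n+1})^{\sgn}.
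$$
\end{Def}

Equivalently, $\nabla$ is the pullback to the universal curve $\C^{n+1}/\Sigma_n$ over $X_n$, followed by the pushforward along the covering $\C^{n+1}/\Sigma_n\to X_{n+1}$.

\begin{remark}
In \cite{K1,K2} the same formula is used with the stack $\M_{g,n}^{rt}$ of curves with rational tails in place of $\C^n$. The contraction of tails $\M_{g,n}^{rt}\to\C^n$ is proper, is an isomorphism over $\M_{g,n}$, and commutes with the forgetful maps. Pulling back along it shows that the two definitions agree.
\end{remark}

\section{Ribbon graph complexes}

\subsection{Ribbon graphs}
A \textit{ribbon graph} $\Gamma$ is a finite connected graph, with a non-empty set of edges $E(\Gamma)$ and a cyclic order of the half-edges at each vertex. Its \textit{genus} and its \textit{boundaries} are those of its thickening. A \textit{corner} is a gap between consecutive half-edges, so each corner belongs to one vertex and to one boundary.

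The space $\RGC_0$ is spanned by ribbon graphs oriented by an element of $\det E(\Gamma)$, and is graded by the number of edges. It has two anticommuting differentials \cite{MW}, both of which are sums over unordered pairs of \textit{distinct} corners. In $\delta\Gamma$ the corners belong to one vertex, which is split along them into two vertices joined by a new edge. In $\Delta_1\Gamma$ the corners $c,c'$ belong to one boundary, and the corresponding term is the graph $e_{c,c'}(\Gamma)$ obtained by joining them with a new edge. In both cases the new edge comes first in the orientation.

The complex $\RGC_d$ is isomorphic to $\RGC_0$, regraded so that $\Gamma$ has degree $|E(\Gamma)|-2dg$ \cite{MW}.\footnote{For odd $d$ an orientation is usually given by ordering the vertices and the boundaries and directing the edges. This is equivalent to ordering the edges, because the cellular chain complex of the closed surface has the same determinant as its homology, which is canonically oriented. Both differentials enlarge this chain complex by an acyclic pair of cells, so the equivalence respects them up to conventional signs.} We may therefore take $d=0$. Until the proofs of the two theorems we fix $g\geq1$, and we write $R_n=\RGC_0(g,n)$.

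\begin{Lemma}\label{val}
The inclusion of $R_n$ in the complex of all ribbon graphs of genus $g$ with $n$ boundaries is a quasi-isomorphism for $\delta$.
\end{Lemma}

\begin{proof}
Filter by the number of vertices which are not bivalent. Since $g\geq1$, every graph is obtained from a graph without bivalent vertices by subdividing each edge into a string of $m\geq1$ edges, and no string has two univalent ends. The associated graded differential lengthens the strings. Up to taking coinvariants of automorphism groups, the associated graded complex is thus a sum of tensor products of complexes $\Q\to\Q\to\cdots$ indexed by $m$, one for each string.

If neither end is univalent, the differential of a string of length $m$ is an alternating sum of $m+1$ equal terms, and only $m=1$ survives in cohomology. If one end is univalent, there are $m$ terms and the complex is acyclic.
\end{proof}

\subsection{Metric ribbon graphs}
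Let $M_n$ be the orbifold of at least trivalent ribbon graphs of genus $g$, with $n$ unlabelled boundaries and with positive lengths on the edges. In its topology a forest is contracted when its length tends to zero. Whenever a construction produces bivalent vertices, we erase them. Glue a closed unit disk to each boundary of $\Gamma\in M_n$, proportionally to arc length. The result is a closed Riemann surface $S_\Gamma$, marked at the centres of the disks.

\begin{Th}[\cite{St,Harer,Kon,Loo}]\label{strebel}
Sending $\Gamma$ to the marked surface $S_\Gamma$ and the lengths of the boundaries gives an isomorphism of topological orbifolds
$$
M_n\cong(\M_{g,n}\times\R^n_{>0})/\Sigma_n.
$$
The surfaces $S_\Gamma$ with their disks vary continuously, and form the pullback $\pi\colon\mathcal S\to M_n$ of the universal curve.
\end{Th}

Hence $M_n$ has dimension $6g-6+3n$ and orientation sheaf $\epsilon$, and the projection $s\colon M_n\to\M_{g,n}/\Sigma_n$ is a homotopy equivalence.

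Let $M_n^k$ be the locus of graphs with exactly $k$ edges. It is closed in the open set $M_n^{\geq k}$ of graphs with at least $k$ edges. The complex of compactly supported cellular cochains of $M_n$ is $(R_n,\delta)$. Here $R_n^k=H_c^k(M_n^k)$, and an oriented graph $\Gamma$ stands for the pushforward of the generator of $H_c^k(\R_{>0}^{E(\Gamma)})$. The isomorphism \eqref{fund} is
$$
s_!\colon H^k(R_n)=H_c^k(M_n)\overset{\sim}{\longrightarrow}H_c^{k-n}(\M_{g,n}/\Sigma_n,\epsilon).
$$
The cellular complex of $M_n^{\geq k}$ starts in degree $k$. So restriction to $M_n^k$ gives
\begin{equation}\label{cocycles}
H_c^k(M_n^{\geq k})=\{z\in R_n^k\mid\delta z=0\},
\end{equation}
and extension by zero to $M_n$ sends a cocycle to its class.

A \textit{spine} of a marked surface is an embedded graph whose complement consists of open disks, each containing exactly one marked point.

\begin{Lemma}\label{spine}
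Consider maps $\varphi\colon A\to M_n$ and $\psi\colon A\to\M_{g,n}/\Sigma_n$. Suppose that each ribbon graph $\varphi(u)$ is embedded as a spine of $\psi(u)$, in a way which is continuous in $u$ up to isotopy. Then $s\varphi$ is homotopic to $\psi$, by a homotopy which matches each boundary with the marked point it surrounds.
\end{Lemma}

\begin{proof}
The embedding extends to a homeomorphism of marked surfaces $S_{\varphi(u)}\to\psi(u)$, unique up to isotopy. So $s\varphi$ and $\psi$ are two sections of one bundle of Teichm\"uller spaces over $A$. Join them by Teichm\"uller geodesics.
\end{proof}

In particular $s_!$ does not change if $S_\Gamma$ is replaced by any other continuous construction of a surface with spine $\Gamma$, such as those of \cite{Pen,Cost}.

\section{The moduli space of chords}

\subsection{Chords}
A \textit{chord} of $\Gamma\in M_n$ is a straight segment in one of the $n$ disks of $S_\Gamma$, with both ends on the boundary circle. We allow the two ends to coincide, and identify two such degenerate chords if they give the same point of $\Gamma$. Let $N$ be the space of pairs $u=(\Gamma,\text{chord})$. The projection $p\colon N\to M_n$ is proper.

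Let $N^\circ\subset N$ be the complement of the diameters, and let $\mathcal S^\circ\subset\mathcal S$ be the complement of the marked points. Sending a chord to its midpoint gives a homeomorphism
\begin{equation}\label{mid}
N^\circ\cong\mathcal S^\circ.
\end{equation}
The non-degenerate chords of a disk form an open M\"obius band. These two descriptions cover $N$, so $N$ is an orbifold without boundary, of dimension $\dim M_n+2$.

A chord cuts its disk into two closed convex sets, one of which is a point if the chord is degenerate. These two sets and the other $n-1$ disks are the $n+1$ \textit{pieces} of $u$. On $N$ we let $\epsilon$ be the determinant of the set of pieces.

\begin{Lemma}\label{orient}
There is an identification $\epsilon=or_N$ which agrees on $N^\circ$ with the identification $\pi^*\epsilon=or_{\mathcal S}$.
\end{Lemma}

\begin{proof}
On $N^\circ$, put first the piece which contains no centre, and match the other pieces with the centres they contain. This identifies $\epsilon$ with $\pi^*\epsilon=or_{\mathcal S}$. Near a diameter, write the chord as $\{w\mid\mathrm{Re}(we^{-i\theta})=r\}$, so that its midpoint is $re^{i\theta}$. When $r$ changes sign, so does the area form $r\,dr\wedge d\theta$. At the same moment the centre passes from one piece to the other, which transposes two pieces. The two signs cancel, so the identification extends across $r=0$.
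\end{proof}

\subsection{Adding a boundary}
Fix $0<\eta<1/2$. Let $\rho=\rho(\Gamma)$ be $\eta$ times the length of the shortest cycle of $\Gamma$. This is a continuous function on $M_n$, and every closed ball of radius $\rho$ in $\Gamma$ is a tree. For $u\in N$, view the shorter arc cut off by the chord as a path $I_u$ in $\Gamma$, and let $\ell=\ell(u)\geq0$ be its length. For a diameter, $\ell$ is half the length of the boundary, so $\ell>\rho$.

Let $T\subset\Gamma$ be a closed tree other than a point, whose leaves may lie inside edges. To \textit{slit} $\Gamma$ along $T$ is to cut $S_\Gamma$ open along $T$ and fill the hole with a new disk. On the graph, this replaces $T$ by the circle which runs once around it. Each segment of $T$ is doubled and keeps its length.

\begin{center}
\begin{tikzpicture}[scale=.95]
\fill[gray!25] (40:1) arc (40:140:1) -- cycle;
\draw (0,0) circle (1);
\draw (40:1) -- (140:1);
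\draw[line width=1.6pt] (40:1) arc (40:140:1);
\fill (0,0) circle (1.3pt);
\fill (0,.643) circle (1.3pt);
\node at (0,1.28) {$I_u$};
\node at (0,-1.4) {\small a chord and its midpoint};
\begin{scope}[xshift=4.6cm]
\foreach \a in {90,210,330}{\draw (0,0)--(\a:1.2); \draw[line width=1.6pt] (0,0)--(\a:.65);}
\node at (.35,.3) {$T$};
\node at (1.6,.1) {$\longmapsto$};
\node at (1.6,-1.4) {\small slitting along a tree};
\end{scope}
\begin{scope}[xshift=7.8cm]
\foreach \a in {90,210,330}{\draw (\a:.65)--(\a:1.2);}
\filldraw[fill=gray!25,line width=1.2pt] (90:.65) to[bend left=20] (210:.65) to[bend left=20] (330:.65) to[bend left=20] (90:.65);
\end{scope}
\end{tikzpicture}
\end{center}

\begin{Def}
The map $\Phi\colon N\times\R\to M_{n+1}$ is given by two rules.
\begin{enumerate}[(a)]
\item If $\ell\geq\rho$, then $\Phi(u,t)$ is $\Gamma$ with the chord added as an edge of length $\rho\cdot(\ell/\rho)^t$.
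\item If $\ell\leq\rho$, then $\Phi(u,t)$ is $\Gamma$ slit along the closed $(\rho-\ell)$-neighbourhood $T_u$ of $I_u$ in $\Gamma$.
\end{enumerate}
We put $\varphi=\Phi(-,0)\colon N\to M_{n+1}$.
\end{Def}

In (b), the set $T_u$ is connected, is not a point, and lies in the ball of radius $\rho$ about the middle of $I_u$. So it is a tree of diameter at most $2\rho$. The path $I_u$ is embedded in it, because a boundary never backtracks. For $\ell=\rho$ we have $T_u=I_u$. No edges are attached to the copy of $I_u$ on the side of the chord, so this copy becomes a single edge of length $\rho$. Thus the two rules agree.

Rule (a) is clearly continuous. For rule (b), let $u_i\to u$ and subdivide the graphs at the leaves of $T_{u_i}$. After passing to a subsequence, the pairs $(\Gamma_i,T_{u_i})$ have one combinatorial type, and $(\Gamma,T_u)$ is obtained from it by contracting the edges whose lengths tend to zero. Slitting commutes with contracting an edge, as long as the tree remains a tree other than a point. Since $T_u$ is such a tree, $\varphi(u_i)\to\varphi(u)$. Hence $\Phi$ is continuous.

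The boundaries of $\Phi(u,t)$ correspond to the pieces of $u$, the slit corresponding to the smaller piece of the cut disk. So $\Phi^*\epsilon=\epsilon$. By Lemma~\ref{orient}, the maps $\Phi_!$ and $\varphi_!$ are defined on compactly supported cohomology with constant coefficients.

\begin{Lemma}\label{count}
Suppose that $\Gamma$ has at least $k$ edges longer than $2\rho$. Then $\Phi(u,t)$ has at least $k+1$ edges. Equality holds if and only if $\Gamma$ has exactly $k$ edges and the chord joins two distinct corners, and then $\ell>2\rho$.
\end{Lemma}

\begin{proof}
In case (b), no edge longer than $2\rho$ is contained in $T_u$. Each of these edges therefore leaves at least one edge of $\Phi(u,t)$ off the new circle. Every leaf of $T_u$ gives a vertex of valency at least three on the circle, and there are at least two leaves. So the circle has at least two edges, and the total is at least $k+2$.

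In case (a), the chord adds one edge. The number of edges grows further exactly when some end of the chord is not a corner.

Finally, if $\Gamma$ has exactly $k$ edges and the chord joins two distinct corners, then $I_u$ traverses a whole edge. So $\ell>2\rho$ and we are in case (a).
\end{proof}

\section{Proofs of T. Willwacher's and A. C\u ald\u araru's conjectures}

\subsection{T. Bridgeland's differential}

\begin{Prop}\label{propB}
Fix $k$. For all sufficiently small $\eta$,
$$
\varphi_!p^*=\pm\Delta_1\colon H_c^k(M_n)\longrightarrow H_c^{k+1}(M_{n+1}).
$$
\end{Prop}

\begin{proof}
On $V=\{\ell>\rho\}\times\R$ the map $\Phi$ is a local homeomorphism. A local inverse deletes the new edge, recovering the chord from its ends and $t$ from its length. The set $V$ is connected, since it fibres over the connected space of graphs with a chosen boundary, with fibre a M\"obius band times $\R$. So the identification of orientation sheaves induced by $\Phi|_V$ differs from ours by one overall sign.

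The space $H_c^k(M_n^{\geq k})$ is finite-dimensional. Choose a relatively compact open set $U\subset M_n^{\geq k}$ such that $H_c^k(U)$ surjects onto it. The length of the $k$-th longest edge is a positive continuous function on $M_n^{\geq k}$. Hence for small $\eta$ every graph in $U$ has at least $k$ edges longer than $2\rho$. By Lemma~\ref{count}, $\Phi$ restricts to a map
$$
A=p^{-1}(U)\times\R\longrightarrow B=M_{n+1}^{\geq k+1}.
$$
By the same lemma, the preimage $A_0$ of $B_0=M_{n+1}^{k+1}$ lies in $V$. It consists of the triples $(\Gamma,\{c,c'\},t)$, where $\Gamma\in U\cap M_n^k$ and $c\neq c'$ are corners of one boundary.

Let $z\in R_n^k$ be a cocycle. Using \eqref{cocycles}, lift it to $\zeta\in H_c^k(U)$, and let $\omega$ be the positive generator of $H_c^1(\R)$. Up to sign, $\varphi_!p^*[z]$ is the extension by zero of
$$
\Phi_!(p^*\zeta\times\omega)\in H_c^{k+1}(B).
$$
By \eqref{cocycles} again, it is represented by the restriction of this class to $B_0$. By Lemma~\ref{local}, that restriction is, up to the overall sign, the sum of $(p^*\zeta\times\omega)|_{A_0}$ over the fibres of $A_0\to B_0$.

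Over the part of a cell $\R_{>0}^{E(\Gamma)}$ lying in $U$, the space $A_0$ has one sheet for each pair $\{c,c'\}$. The map $\Phi$ sends this sheet into the cell of $e_{c,c'}(\Gamma)$. It keeps the old lengths, and maps the $t$-line increasingly onto the line $\R_{>0}$ of lengths of the new edge. Therefore each term $\Gamma$ of $z$ contributes $\sum_{\{c,c'\}}e_{c,c'}(\Gamma)$, with the new edge placed last. The total is $(-1)^k\Delta_1z$.
\end{proof}

\subsection{T. Willwacher's differential}
Put $\sigma=j\circ s\colon M_n\to X_n$.

\begin{Prop}\label{propW}
For every $\eta$ we have $\sigma_!\varphi_!p^*=\nabla\sigma_!$ on $H_c^\bullet(M_n)$.
\end{Prop}

\begin{proof}
For a piece $P$ of $u\in N$, let $x_P$ be the point of $P$ nearest to the centre of its disk, and let $y_P$ be the centroid of $P$. Marking $S_\Gamma$ at the $n+1$ points $(1-\lambda)x_P+\lambda y_P$ gives a homotopy
$$
\psi_\lambda\colon N\longrightarrow X_{n+1},\qquad 0\leq\lambda\leq1.
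$$
The centroids are distinct, so $\psi_1$ takes values in $\M_{g,n+1}/\Sigma_{n+1}$.

We first draw $\varphi(u)$ as a spine of $\psi_1(u)$. In case (a), take the union of $\Gamma$ and the chord. In case (b), the smaller piece meets $\Gamma$ exactly in $I_u$, so its union with $T_u$ is contractible. A thin regular neighbourhood $W$ of this union is a disk containing exactly one centroid. Leave $\Gamma$ unchanged outside $W$, and inside $W$ open the slit around this centroid. The drawing is unique up to isotopy, because a once-marked disk has trivial mapping class group relative to its boundary. In a local trivialisation of $\mathcal S$ the same $W$ serves for all nearby $u$, and for $\ell=\rho$ the drawing of case (a) is of this form. So the drawings are continuous up to isotopy. Lemma~\ref{spine} gives $\sigma\varphi\simeq\psi_1\simeq\psi_0$, with the marked points indexed by the pieces throughout. Hence
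\begin{equation}\label{left}
\sigma_!\varphi_!p^*=\psi_{0!}\,p^*.
\end{equation}

Next, let $\tau\colon\mathcal S\to X_{n+1}$ send $(\Gamma,x)$ to $S_\Gamma$ marked at $x$ and at the centres. Since $\mathcal S$ is the pullback along $\sigma$ of the universal curve over $X_n$, base change gives
\begin{equation}\label{right}
\nabla\sigma_!=\tau_!\pi^*.
\end{equation}

It remains to compare the right-hand sides. If the chord is not a diameter, the points $x_P$ are its midpoint and the $n$ centres. Thus $\psi_0=\tau$ under the homeomorphism $N^\circ\cong\mathcal S^\circ$ of \eqref{mid}. Outside these open sets both maps take values in the diagonal.

Let $a\in H_c^\bullet(M_n)$ and $\beta\in H^\bullet(X_{n+1},\epsilon)$. By Lemma~\ref{diag}, $\beta$ vanishes on the diagonal, and hence on a neighbourhood of it. So $\beta$ lifts to a class supported in a closed set disjoint from the diagonal. The classes $p^*a\cup\psi_0^*\beta$ and $\pi^*a\cup\tau^*\beta$ are then the extensions by zero of one compactly supported class on $N^\circ\cong\mathcal S^\circ$. By Lemma~\ref{orient},
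$$
\int_N p^*a\cup\psi_0^*\beta=\int_{\mathcal S}\pi^*a\cup\tau^*\beta.
$$
As $\beta$ is arbitrary, \eqref{adj} and Poincar\'e duality give $\psi_{0!}p^*a=\tau_!\pi^*a$. Together with \eqref{left} and \eqref{right}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thW}]
For $g=0$ all four complexes are acyclic, by \eqref{fund} and \eqref{zero}. For $g\geq1$, Propositions~\ref{propB} and~\ref{propW} give
$$
s_!\Delta_1=\pm\nabla_1s_!\qquad\text{on } H^k(R_n),
$$
with a sign depending only on $g$, $n$ and $k$. By induction on $n$, we absorb this sign into the isomorphism $s_!$ on $H^{k+1}(R_{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $g\geq2$, and filter $\mathsf B_g\RGC_0(\delta+\Delta_1)$ by the number of boundaries. There are finitely many graphs in each degree, so the spectral sequence converges. Put $K_n=H_c^\bullet(\C^n)^{\sgn}$. By Lemma~\ref{val} and Theorem~\ref{thW}, the first page is
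$$
K_1\overset{\nabla}{\longrightarrow}K_2\overset{\nabla}{\longrightarrow}K_3\overset{\nabla}{\longrightarrow}\cdots,
$$
where a class of degree $m$ in $K_n$ has total degree $m+n$.

Extend this complex to the left by $K_0=H_c^\bullet(\M_g)$, with $\C^0=\M_g$ and the same formula for $\nabla$. Let $\kappa\in H^2(\C^n)$ be the first Chern class of the cotangent line at the first point, divided by $2g-2$. Then $h(a)=\pi_{1!}(\kappa\cup a)$ maps $K_n$ to $K_{n-1}$. The projection formula gives $h\pi_1^*=\mathrm{id}$, and base change gives $h\pi_{i+1}^*=\pi_i^*h$. Setting $h=0$ on $K_0$, we get
$$
h\nabla+\nabla h=\mathrm{id},
$$
so the extended complex is exact.

The second page is therefore concentrated in the column $n=1$, where it equals $H_c^\bullet(\M_g)$. Hence
$$
H^k(\mathsf B_g\RGC_0(\delta+\Delta_1))\cong H_c^{k-1}(\M_g,\Q).
$$
Shifting degrees by $2dg$ gives the statement for every $d$.
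\end{proof}

\begin{remark}
By the theorem of M.~Chan, S.~Galatius and S.~Payne \cite{CGP}, the weight zero part of $H_c^\bullet(\M_g)$ is the cohomology of the Kontsevich graph complex in loop order $g$. As observed in \cite{K2}, Theorem~\ref{thC} therefore gives an injection $H^\bullet(\mathsf B_g\mathsf{GC}^2_{2d})\to H^{\bullet+1}(\mathsf B_g\RGC_d(\delta+\Delta_1))$ for $g\geq2$.
\end{remark}

\end{document}
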